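\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}

\title{Sharp Uniform Spectral Estimates for Matrices\\ Associated with Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider non-self-adjoint matrices whose graphs consist of $h$ directed channels attached to $d$ junction vertices. The eigenvalue counting measure is shown to differ from an explicit measure on finitely many curves by an error that is bounded independently of the channel lengths and of the matrix entries. The estimate holds at every length scale, and its dependence on the scale and on $d$ is optimal. The method also gives the rate $1/n$ for the distribution of zeros in the Beraha--Kahane--Weiss theorem.
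\end{abstract}

\section{Introduction}

Davies and Incani \cite{DI} studied matrices whose graphs are made of junctions linked by one-way channels. They fixed the entries, multiplied the length of every channel by $n$, and showed under non-degeneracy hypotheses that all but boundedly many eigenvalues approach certain curves as $n\to\infty$. They also found the limiting density of the eigenvalues on closed arcs that avoid a finite exceptional set. In this paper we replace their limit law by a sharp inequality, valid for each individual matrix, which needs no non-degeneracy hypothesis and has no exceptional set.

Let $A$ be a complex square matrix and write $x\to y$ if $A_{x,y}\neq0$. We say that $A$ has \emph{type} $(h,d)$ if its index set is the disjoint union of a set $J$ of $d\geq1$ junction vertices and $h$ channels. A channel is a sequence $x_1,\dots,x_k$ of vertices with equal diagonal entries such that, apart from loops, the only edges meeting it are edges $x_j\to x_{j+1}$, edges from $J$ to $x_1$ and edges from $x_k$ to $J$. We denote the length of the $i$th channel by $n_i$ and its diagonal entry by $\alpha_i$.

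Our main result is Theorem~\ref{main}. Given $A$ and a disc of radius $R$, which may contain the whole spectrum, it provides constants $c_s\in[-\infty,\infty)$ such that the measure
\begin{equation}\label{mu}
\mu=\frac1{2\pi}\Delta\max_{s\subseteq\{1,\dots,h\}}\Big(c_s+\sum_{i\in s}n_i\log|z-\alpha_i|\Big)
\end{equation}
satisfies
\begin{equation}\label{law}
\Big|\sum_{\lambda\in\Spec(A)}\phi(\lambda)-\int\phi\,d\mu\Big|\leq C(h)\,d\,\rho\log\frac{2R}{\rho}\,\Lip(\phi)
\end{equation}
whenever $\phi$ is Lipschitz and vanishes outside a subdisc of radius $\rho$. Eigenvalues and zeros are always counted with algebraic multiplicity. The measure $\mu$ is carried by finitely many curves and points, and $C(h)$ depends on $h$ alone. Thus the lengths may be unrelated, the $\alpha_i$ may coalesce and the junctions may grow. We show that the factor $d\rho\log(2R/\rho)$ cannot be reduced and that $C(h)$ cannot be a polynomial in $h$. We do not determine the true growth of $C(h)$.

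In the setting of \cite{DI} the characteristic polynomial has the form $\sum_r a_rf_r^n$. The limit set of the zeros of such sums was found by Beraha, Kahane and Weiss \cite{BKW} and, for general analytic functions with no degenerate dominance, by Sokal \cite{Sokal}, whose proof gives no rate. Brown and Otto \cite{BO} allow the $a_r$ to depend polynomially on $n$. Biskup et al.\ \cite{BBCKK} locate individual zeros very precisely, under non-degeneracy conditions on the curves and at their multiple points. Related comparisons for exponential sums are in \cite{EPR}. We know of no earlier bounded error estimate that covers arbitrary singular points of the curves, or that is uniform in the data. Theorem~\ref{powers} gives a bounded error for every sum $\sum_r a_rf_r^n$, degenerate or not. It yields the optimal rate $1/n$ in the limit law of \cite{DI}. In the degenerate cases we prove convergence along residue classes when the entries are algebraic, and show that this can fail otherwise.

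The main obstacle is that groups of terms in the characteristic polynomial may almost cancel. We prove that the amount of cancellation changes slowly from one disc to the next, and that a group which cancels much more than its subgroups do behaves like a single term. The constants $c_s$ record these cancellations.

\section{Zeros of sums of analytic functions}

No graphs appear in this section. We write $D$ for the open unit disc, and $tB$ for the disc $B$ dilated by $t$ about its centre $z_B$. Integrals are with respect to area unless indicated otherwise, and $\langle w\rangle_X$ is the mean of $w$ over $X$. If $B$ has radius $\rho$ we put
\[
\|w\|_B=\rho^{-2}\int_B|w|+\rho^{-1}\int_B|\nabla w|.
\]
We use two standard facts about $w\in W^{1,1}(B)$. The first is Poincar\'e's inequality $\|w-\langle w\rangle_X\|_B\leq C\rho^{-1}\int_B|\nabla w|$, valid if $X\subseteq B$ has at least half the area of $B$. The second is that if $B=D$ and $w^*(y)$ is the essential supremum of $|w|$ on the horizontal chord at height $y$, then
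\begin{equation}\label{chord}
\int_{-1}^1w^*(y)\,dy\leq C\|w\|_D.
\end{equation}
This follows by extending $w$ to a compactly supported element of $W^{1,1}(\C)$ and integrating $\partial_xw$. We also recall that $\log|f|$ is locally in $W^{1,1}$, with $|\nabla\log|f||=|f'/f|$, for every meromorphic $f\not\equiv0$.

We study sums
\[
F=\sum_{r=1}^ma_rP_r,\qquad F_S=\sum_{r\in S}a_rP_r,
\]
and write $u_r=\log|P_r|$, $\omega_r=P_r'/P_r$ and $\omega_{rs}=\omega_r-\omega_s$. We work in either of two settings.
\begin{enumerate}
\item[(R)] $P_r=\prod_{i=1}^h(z-\alpha_i)^{k_{ri}}$, where the $\alpha_i\in\C$ and the integers $k_{ri}\geq0$ are arbitrary, and the $a_r$ are polynomials of degree at most $d$, where $d\geq1$. Constants depend only on $m$ and $h$.
\item[(M)] The $a_r$ and $P_r\not\equiv0$ are meromorphic near $\overline{2D}$, and all the $a_r$ and $\omega_r$ lie in a given finite-dimensional space $V$ of such functions. We put $d=1$. Constants depend only on $m$ and $V$.
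\end{enumerate}
A constant written $C_K$ may also depend on $K$. We define
\[
V_0=\{0,a_1,\dots,a_m\},\qquad V_{j+1}=V_j\cup\{ab'-a'b+ab\,\omega_{rs}:a,b\in V_j,\ 1\leq r,s\leq m\}.
\]

\begin{lemma}\label{tame}
There is a set $E$ of at most $C$ points, containing the zeros and poles of the $P_r$ in $2D$, such that
\begin{equation}\label{logder}
|\omega_{rs}'|\leq C|\omega_{rs}|/\delta\quad\mbox{on }2D\setminus E,\qquad\mbox{where }\delta(z)=\min\{1,\dist(z,E)\}.
\end{equation}
If $0\not\equiv a\in V_m$ and $B\subseteq2D$ is a disc of radius $\rho$, then $\int_B|a'/a|\leq Cd\rho$.
\end{lemma}

\begin{proof}
In case (R) the $\omega_{rs}$ are rational of degree at most $h$, and the members of $V_m$ are rational of degree at most $Cd$. In case (M) all these functions lie in a finite-dimensional normed space that depends only on $m$ and $V$. Every non-zero $a$ in such a space can be written on $2D$ as
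\begin{equation}\label{factor}
a(z)=\|a\|\,e^{g(z)}\prod_{i=1}^k(z-\zeta_i)^{\pm1},\qquad k,\ |\zeta_i|,\ |g|,\ |g'|\leq C.
\end{equation}
To see this, clear the poles with a fixed polynomial. Given $a_0$ of norm one, choose a circle slightly larger than $\partial(2D)$ on which $a_0$ has no zero. Rouch\'e's theorem and the maximum principle give (\ref{factor}) uniformly for $a$ near $a_0$, and the unit sphere is compact.

In both cases, therefore, the logarithmic derivative of each non-zero function concerned is a bounded function plus a sum of terms $\pm(z-\zeta)^{-1}$. There are at most $C$ terms for $\omega_{rs}$ and at most $Cd$ for $a\in V_m$. Let $E$ consist of the points $\zeta$ arising from the $\omega_{rs}$, together with the $\alpha_i$ in case (R) and the poles in $2D$ of members of $V$ in case (M). This gives (\ref{logder}). The last statement follows from $\int_B|z-\zeta|^{-1}\leq2\pi\rho$.
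\end{proof}

The next bound is unaffected by cancellation between the terms. It is a weighted area version of Voorhoeve's form of Rolle's theorem \cite{Voor}. The use of Stokes' formula in its proof follows Fryntov and Nazarov \cite{FN}.

\begin{lemma}\label{rolle}
Let $B\subseteq2D$ have radius $\rho$ and let $\eta:B\to[0,1]$ be Lipschitz. If $T\subseteq S$, $F_T\not\equiv0$ and $r\in S$, then
\[
\int_B\eta\,\Big|\frac{F_T'}{F_T}-\omega_r\Big|\leq C\Big(d\rho+\int_B|\nabla\eta|+\int_B\eta\max_{s,t\in S}|\omega_{st}|\Big).
\]
\end{lemma}

\begin{proof}
Let $f$ be meromorphic and non-constant near $\overline B$. Put $q=f'/f$ and regard $X=\bar q/|q|$ as a unit vector field. It lies in $W^{1,1}(B)$, and off a finite set
\[
\dv X=2\Re\,\partial_zX=-\Re(Xq'/q)=|q|-\Re(Xf''/f').
\]
Multiplying by $\eta$ and integrating by parts gives
\begin{equation}\label{voor}
\int_B\eta\,|f'/f|\leq\int_B\eta\,|f''/f'|+\int_B|\nabla\eta|+2\pi\rho.
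\end{equation}

We prove the stated bound, by induction on $k=\#T$, for every $G=\sum_{s\in T}b_sP_s\not\equiv0$ with $b_s\in V_{m-k}$. The last term of the bound allows us to change $r$, so we may assume that $r\in T$ and $b_r\not\equiv0$. Put $f=G/(b_rP_r)$, so that $G'/G-\omega_r=f'/f+b_r'/b_r$. If $f$ is constant, as it is when $k=1$, Lemma~\ref{tame} applies. Otherwise
\[
f'=\frac{G_1}{b_r^2P_r},\qquad G_1=\sum_{s\in T\setminus\{r\}}(b_rb_s'-b_r'b_s+b_rb_s\omega_{sr})P_s\not\equiv0.
\]
Hence $f''/f'=G_1'/G_1-\omega_r-2b_r'/b_r$. The result follows from (\ref{voor}), Lemma~\ref{tame} and the inductive hypothesis.
\end{proof}

We call a disc $B$ of radius $\rho$ \emph{admissible} if $z_B\in D$ and $\rho\leq\epsilon_0\delta(z_B)$. By (\ref{logder}) we can fix the constant $\epsilon_0\leq1/20$ so that every admissible disc satisfies
\begin{equation}\label{slow}
|\omega_{rs}(z)-\omega_{rs}(z_B)|\leq\frac{|\omega_{rs}(z_B)|}{2m}\qquad(z\in10B).
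\end{equation}
The $u_r$ are harmonic on $10B$. Two admissible discs $B,B'$ are \emph{neighbours} if $B\subseteq10B'$ and $B'\subseteq10B$.

\begin{lemma}\label{stable}
Let $B$ be admissible with radius $\rho$. For $1\leq i\leq k\leq m$, let $\ell_i$ be one of the $u_r$ plus a constant, and let $w_i$ be Lipschitz with $|w_i|+\rho|\nabla w_i|\leq t$ on $B$. Then $\|\max_i(\ell_i+w_i)-\max_i\ell_i\|_B\leq Ct$.
\end{lemma}

\begin{proof}
The difference is at most $t$ in modulus. At almost every point its gradient equals $\nabla w_i+\nabla(\ell_i-\ell_j)$ for some $i,j$ such that $|\ell_i-\ell_j|\leq2t$ at that point. By (\ref{slow}) there is a fixed direction in which the derivative of $\ell_i-\ell_j$ is at least $\frac13|\nabla(\ell_i-\ell_j)|$ throughout $B$. Integrating along chords in this direction shows that the integral of $|\nabla(\ell_i-\ell_j)|$ over $B\cap\{|\ell_i-\ell_j|\leq2t\}$ is at most $24t\rho$.
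\end{proof}

A set $S$ of indices is \emph{$K$-tight} on the admissible disc $B$ if
\[
\rho\max_{r,s\in S}|\omega_{rs}(z_B)|\leq Kd.
\]
Suppose that this holds, that $T\subseteq S$, $F_T\not\equiv0$ and $r\in S$, and put $w=\log|F_T|-u_r$. Lemma~\ref{rolle} with $\eta=1$ and Poincar\'e's inequality, both on $10B$, give
\begin{equation}\label{tight}
\|w-\langle w\rangle_B\|_B\leq C_Kd,\qquad|\langle w\rangle_B-\langle w\rangle_{B'}|\leq C_Kd
\end{equation}
for every neighbour $B'$ of $B$. Whenever $F_T\not\equiv0$ we define
\[
M_B(T)=\langle\log|F_T|\rangle_B,\qquad\ell_T=u_r-u_r(z_B)+M_B(T),\quad\mbox{where }r=\min T.
\]

\begin{lemma}\label{local}
For every $K\geq1$ there is a constant $K'\geq K$ with the following property. Let $B$ be admissible and let $S$ be a disjoint union of sets, called blocks, that are $K$-tight on $B$. Suppose that $F_T\not\equiv0$ for all non-empty $T\subseteq S$. Then $S$ has a partition $\cQ$ into unions of blocks, each $K'$-tight on $B$, such that
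\begin{equation}\label{localest}
\big\|\log|F_S|-\max_{T\in\cQ}\ell_T\big\|_B\leq K'd.
\end{equation}
In particular $M_B(S)\geq M_B(T)-K'd$ for every $T\in\cQ$.
\end{lemma}

\begin{proof}
We use induction on the number of blocks, increasing $K'$ at each of the at most $m$ steps. After an affine change of variable $B$ is the unit disc. Put $\Lambda=\max_{r,s\in S}|\omega_{rs}(0)|$ and let $K_*>mK$ be a constant to be chosen. If $\Lambda\leq K_*d$, which includes the case of one block, we take $\cQ=\{S\}$ and use (\ref{tight}).

Suppose that $\Lambda>K_*d$. In the rest of the proof $C$ may depend on $K$ and on the previous value of $K'$, but not on $K_*$. After a rotation $\omega_{rs}(0)=\Lambda$ for some $r,s\in S$. The numbers $\Re\,\omega_r(0)$, $r\in S$, then have a gap of length at least $\Lambda/m$. Let $S_1$ and $S_2$ be the sets of indices below and above this gap. No block meets both. The inductive hypothesis gives partitions $\cQ_i$ of $S_i$ such that
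\[
\log|F_{S_i}|=U_i+w_i,\qquad U_i=\max_{T\in\cQ_i}\ell_T,\qquad\|w_i\|_B\leq Cd.
\]
We take $\cQ=\cQ_1\cup\cQ_2$ and put
\[
\psi=U_2-U_1,\qquad w=w_2-w_1,\qquad H=F_{S_2}/F_{S_1},\qquad\chi=\log|H|=\psi+w.
\]
Then
\begin{equation}\label{split}
\log|F_S|-\max\{U_1,U_2\}=w_1+(\chi^+-\psi^+)+g,\qquad g=\log|1+H|-\chi^+.
\end{equation}

By (\ref{slow}) we have $\partial_x\psi\geq\Lambda/2m$ and $|\nabla\psi|\leq2\Lambda$ almost everywhere. Let $\theta=\min\{1,e^{|w|-|\psi|}\}$, so that $e^{-|\chi|}\leq\theta$. Using $\psi$ as the variable of integration on the chord at height $y$ gives $(\Lambda/2m)\int\theta\,dx\leq2w^*(y)+2$. Hence (\ref{chord}) implies that
\begin{equation}\label{theta}
\Lambda\int_B\theta\leq Cd.
\end{equation}
Since $|\chi^+-\psi^+|\leq|w|$ and $|\nabla(\chi^+-\psi^+)|\leq|\nabla w|+2\Lambda1_{\{|\psi|\leq|w|\}}$, we obtain $\|\chi^+-\psi^+\|_B\leq Cd$.

It remains to estimate $g$. Where $|\chi|>1$ we have $g=\log|1+H^{\pm1}|$ with $|H^{\pm1}|=e^{-|\chi|}$, and so
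\[
|g|\leq1,\qquad|\nabla g|\leq2e^{-|\chi|}|\nabla\chi|\leq4\Lambda\theta+2|\nabla w|.
\]
For the remaining region we use the Lipschitz weight $\eta=\min\{1,(2-|\chi|)^+\}$. It equals $1$ where $|\chi|\leq1$, and
\[
\eta\leq e^2\theta,\qquad|\nabla\eta|\leq2e^2\Lambda\theta+|\nabla w|.
\]
Now $g=\log|F_S|-\max\{\log|F_{S_1}|,\log|F_{S_2}|\}$. For any $r\in S$, Lemma~\ref{rolle} and (\ref{theta}) therefore give
\[
\int_B\eta|\nabla g|\leq\sum_{T\in\{S,S_1,S_2\}}\int_B\eta\,\Big|\frac{F_T'}{F_T}-\omega_r\Big|\leq Cd.
\]
Altogether $\int_B|\nabla g|\leq Cd$. By (\ref{theta}) the set $\{|\chi|\leq1\}$ has area at most $C/K_*$, and we choose $K_*$ so that this is at most $\pi/2$. Then $|g|\leq1$ on half of $B$, and Poincar\'e's inequality gives $\|g\|_B\leq Cd$. Now (\ref{localest}) follows from (\ref{split}). The final statement follows by taking means, since $\langle\ell_T\rangle_B=M_B(T)$.
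\end{proof}

We next compare different discs. Choose a constant $\delta_0>0$ such that $\{\delta<\delta_0\}$ has area less than $\pi/2$. Let $z_0$ be any point of $D$ with $\delta(z_0)\geq\delta_0$, and let $B_0$ be the disc with centre $z_0$ and radius $\epsilon_0\delta(z_0)$. For admissible $B$, let $\tau(B)\geq1$ be the least number of discs in a chain of successive neighbours from $B_0$ to $B$.

\begin{lemma}\label{chain}
If $B$ is admissible with radius $\rho$, then $\tau(B)\leq C\log(2/\rho)$.
\end{lemma}

\begin{proof}
In $C\log(2/\rho)$ steps we can enlarge the radius to $\epsilon_0\delta(z_B)$. For a small constant $\vartheta>0$ there is a point $y\in D$ such that the angle between $y-x$ and $\zeta-x$ is at least $\vartheta$ for all $x\in\{z_0,z_B\}$ and $\zeta\in E$, because the excluded points have area at most $8\vartheta\,\#E$. For $z$ on the segment $[x,y]$ we then have $|z-\zeta|\geq\sin\vartheta\,\max\{|z-x|,|\zeta-x|\}$, and so
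\[
\delta(z)\geq c\,(\delta(x)+|z-x|).
\]
Move from $x$ to $y$ in steps of length $\epsilon_0\delta(z)$, the last possibly shorter, and use the discs with centre $z$ and radius $\epsilon_0\delta(z)$. Successive discs are neighbours because $\delta$ is $1$-Lipschitz. Each full step multiplies $\delta(x)+|z-x|$ by at least $1+c\epsilon_0$, so there are at most $C\log(2/\delta(x))$ steps. Finally $\delta(z_B)\geq\rho$ and $\delta(z_0)\geq\delta_0$.
\end{proof}

Suppose that no non-empty subsum of $F$ vanishes identically, and that the indices are partitioned into blocks. We measure the cancellation inside a union $S$ of blocks by
\[
\kappa_B(S)=\max\{M_B(Y)-M_B(T):Y\subseteq T\subseteq S\},
\]
where $Y$ runs over blocks and $T$ over unions of blocks. All such unions are understood to be non-empty. The number $\kappa_B(S)$ is non-negative, increases with $S$, and is zero if $S$ is a block.

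\begin{lemma}\label{cancel}
Let $B$ be admissible, and suppose that every block is $K$-tight on every admissible disc $B'$ with $\tau(B')\leq\tau(B)$. Let $S$ be a union of blocks and let $K'$ be as in Lemma~\ref{local}.
\begin{enumerate}
\item We have $|\kappa_B(S)-\kappa_{B_0}(S)|\leq C_Kd\,\tau(B)$.
\item If $S$ is not $K'$-tight on $B$, then $\kappa_{B_0}(S)\leq\kappa_{B_0}(S')+C_Kd\,\tau(B)$ for some union of blocks $S'\subsetneq S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y\subseteq T$ attain the maximum defining $\kappa_B(S)$. Apply Lemma~\ref{local} to $T$, and let $S'$ be the member of the resulting partition that contains $Y$. Then $S'$ is $K'$-tight on $B$ and
\begin{equation}\label{attain}
\kappa_B(S)\leq M_B(Y)-M_B(S')+K'd.
\end{equation}
Apply (\ref{tight}) to $Y$ and to $S'$ with the same $r\in Y$. It shows that $M_B(Y)-M_B(S')$ changes by at most $C_Kd$ when $B$ is replaced by a neighbour $B'$. Hence $\kappa_B(S)\leq\kappa_{B'}(S)+C_Kd$. The same argument applies, in both directions, to each link of a shortest chain from $B_0$ to $B$. This proves the first statement.

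If $S$ is not $K'$-tight on $B$ then $S'\neq S$, and (\ref{attain}) gives $\kappa_B(S)\leq\kappa_B(S')+K'd$. The second statement follows by applying the first to $S$ and to $S'$.
\end{proof}

\begin{theorem}\label{general}
Assume {\rm(R)} or {\rm(M)}, and let $F\not\equiv0$. There exist $c_r\in[-\infty,\infty)$, not all $-\infty$, such that $U=\max_r(u_r+c_r)$ satisfies
\begin{equation}\label{sobolev}
\big\|\log|F|-U\big\|_B\leq Cd\log(2/\rho)
\end{equation}
for every disc $B\subseteq D$, where $\rho$ is the radius of $B$. Moreover the following hold.
\begin{enumerate}
\item Changing each finite $c_r$ by at most $t$ adds at most $Ct$ to the bound.
\item There is a constant $C_*$ such that, if $\min_{r\neq s}|\omega_{rs}|\geq C_*d$ on a subset of $D$ of area $\pi/2$, then one may take $c_r=\langle\log|a_r|\rangle_D$ for all $r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Delete a maximal set of terms whose sum vanishes identically, and put $c_r=-\infty$ for these. The remaining set $I$ of indices is non-empty and has no vanishing subsum. We abbreviate $M_{B_0}$ to $M_0$.

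\emph{Choice of the constants.} We construct partitions $\cP_j$ of $I$ into blocks, and numbers $c_r^j$, such that
\begin{equation}\label{invariant}
\max_{r\in Y}\big(u_r(z_0)+c_r^j\big)=M_0(Y)\qquad(Y\in\cP_j).
\end{equation}
We start with the partition $\cP_0$ into singletons and $c_r^0=\langle\log|a_r|\rangle_{B_0}$. Let $\kappa^j$ denote cancellation with respect to $\cP_j$ and put $k_j=\kappa^j_{B_0}(I)$. If $k_j=0$ we stop. Otherwise we choose a union of blocks $S_j$ that maximizes $\kappa_{B_0}^j(S)-k_j\#S/m$, and put $\sigma_j=\kappa^j_{B_0}(S_j)$. The maximum is non-negative, as $S=I$ shows. Hence $0<\sigma_j\leq k_j$, and $S_j$ contains at least two blocks. By maximality every union of blocks $S'\subsetneq S_j$ satisfies
\begin{equation}\label{gap}
\kappa^j_{B_0}(S')\leq\sigma_j-k_j/m.
\end{equation}
It follows that $\sigma_j=\max_YM_0(Y)-M_0(S_j)$, where $Y$ runs over the blocks in $S_j$.

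We form $\cP_{j+1}$ by merging these blocks. We put $c_r^{j+1}=c_r^j-\sigma_j$ for $r\in S_j$, and $c_r^{j+1}=c_r^j$ otherwise. This preserves (\ref{invariant}). Also $k_{j+1}\leq k_j$, because $M_0(S_j)<\max_YM_0(Y)$. The process stops at some $p<m$, and we define $c_r=c_r^p$. Then
\begin{equation}\label{shift}
|c_r-c_r^j|\leq mk_j\qquad(r\in I,\ 0\leq j\leq p).
\end{equation}

\emph{Tightness of the blocks.} The blocks of $\cP_0$ are $1$-tight on every admissible disc. We claim that there are constants $1=K_0\leq K_1\leq\dots\leq K_m$ such that, for $0\leq j<p$, the blocks of $\cP_{j+1}$ are $K_{j+1}$-tight on every admissible $B$ with
\[
K_{j+1}d\,\tau(B)\leq k_j.
\]
We argue by induction on $j$. Since $k_j$ decreases and $K_j$ increases with $j$, Lemma~\ref{cancel} applies to $\cP_j$ and such a disc $B$, with $K=K_j$. If $S_j$ were not $K_j'$-tight on $B$, the second part of that lemma and (\ref{gap}) would give $k_j\leq mC_{K_j}d\,\tau(B)$. It is therefore enough to take $K_{j+1}>\max\{K_j',mC_{K_j}\}$.

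\emph{Admissible discs.} Let $B$ be admissible and put $t=d\,\tau(B)$. Let $j$ be the least index with $k_j<K_{j+1}t$; it exists because $k_p=0$. By the claim, the blocks of $\cP_j$ are $K_j$-tight on all admissible $B'$ with $\tau(B')\leq\tau(B)$. Lemma~\ref{cancel} gives $\kappa_B^j(I)\leq Ct$.

For $r\in Y\in\cP_j$ we have $M_B(Y)-u_r(z_B)=\langle\log|F_Y|-u_r\rangle_B$. By (\ref{tight}) this quantity changes by at most $Cd$ at each link of a shortest chain from $B_0$ to $B$. Together with (\ref{invariant}) and (\ref{shift}) this gives
\begin{equation}\label{block}
\Big|\max_{r\in Y}\big(u_r(z_B)+c_r\big)-M_B(Y)\Big|\leq Ct.
\end{equation}
Apply Lemma~\ref{local} to $I$ with the blocks $\cP_j$, and let $T\in\cQ$. With $Y$ running over the blocks in $T$, we have
\[
\max_YM_B(Y)-Ct\leq M_B(T)\leq\max_YM_B(Y)+Cd.
\]
The first inequality holds because $\kappa_B^j(I)\leq Ct$. The second follows from $|F_T|\leq m\max_Y|F_Y|$ and the first bound in (\ref{tight}), applied to each $Y$ with a common $r\in T$. By (\ref{block}) and the tightness of $T$, the function $w_T=\max_{r\in T}(u_r+c_r)-\ell_T$ therefore satisfies $|w_T|+\rho|\nabla w_T|\leq Ct$ on $B$. Since $U=\max_{T\in\cQ}(\ell_T+w_T)$, Lemma~\ref{stable} and (\ref{localest}) give $\|\log|F|-U\|_B\leq Ct$. By Lemma~\ref{chain} this is (\ref{sobolev}) for admissible discs.

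\emph{Arbitrary discs.} Let $B\subseteq D$ have radius $\rho$. For $i\geq0$ put
\[
X_i=\{z\in B:2^{-i}\rho\leq\min\{\delta(z),\rho\}<2^{1-i}\rho\}.
\]
These sets cover $B\setminus E$, and for $i\geq1$ the set $X_i$ lies within $2^{1-i}\rho$ of $E$. Each $X_i$ can therefore be covered by at most $C$ discs of radius $\rho_i=\epsilon_02^{-i}\rho$ with centres in $X_i$. These discs are admissible, so
\[
\big\|\log|F|-U\big\|_B\leq Cd\sum_{i\geq0}\frac{\rho_i}{\rho}\log\frac2{\rho_i}\leq Cd\log\frac2\rho.
\]
The same covering and Lemma~\ref{stable} prove statement 1.

\emph{The separated case.} Under the hypothesis of statement 2 we may choose $z_0$ so that $|\omega_{rs}(z_0)|\geq C_*d$ for all $r\neq s$. Let $K'$ correspond to $K=1$. If $C_*$ is large then only singletons are $K'$-tight on $B_0$.

Discard the terms with $a_r\equiv0$. Suppose that $S$ is a minimal non-empty set of the remaining indices with $F_S\equiv0$, and let $r\in S$. Applying Lemma~\ref{local} to $S\setminus\{r\}$ and to $\{r\}$ gives
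\[
\big\|\max_{s\in S\setminus\{r\}}\ell_{\{s\}}-\ell_{\{r\}}\big\|_{B_0}\leq2K'd.
\]
This is impossible for large $C_*$, since by (\ref{slow}) the gradient of this function has modulus at least $C_*d/2$ almost everywhere. Thus $I=\{r:a_r\not\equiv0\}$. Lemma~\ref{local} also gives $k_0\leq K'd$, so $|c_r-\langle\log|a_r|\rangle_{B_0}|\leq Cd$ by (\ref{shift}). Lemma~\ref{tame} and Poincar\'e's inequality on $2D$ allow us to replace $B_0$ by $D$ here. Statement 1 completes the proof.
\end{proof}

If the $a_r$ and $P_r$ are analytic then $U$ is subharmonic, and $(2\pi)^{-1}\Delta\log|F|$ counts the zeros of $F$. With $\mu=(2\pi)^{-1}\Delta U$, integration by parts gives
\begin{equation}\label{green}
\Big|\sum_{F(z)=0}\phi(z)-\int\phi\,d\mu\Big|\leq\frac{\Lip(\phi)}{2\pi}\int_B\big|\nabla(\log|F|-U)\big|
\end{equation}
for every Lipschitz $\phi$ that vanishes outside $B$.

We now specialize to $F_n=\sum_{r=1}^ma_rf_r^n$, where the $a_r$ and $f_r$ are arbitrary non-zero meromorphic functions on a connected open set $\Omega$. Put two indices in the same class if $f_r/f_s$ is constant, and let $g_j$ be an $f_r$ of largest modulus in the $j$th class. Then
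\[
F_n=\sum_jb_{j,n}g_j^n,\qquad b_{j,n}=\sum_{r\ \mathrm{in\ class}\ j}(f_r/g_j)^na_r.
\]
The $b_{j,n}$ form a bounded subset of the span of the $a_r$, on which we fix a norm. We put
\[
U_n=\max_j\big(n\log|g_j|+\log\|b_{j,n}\|\big),\qquad U=\max_r\log|f_r|.
\]
The condition of no degenerate dominance in \cite{Sokal} may be stated as follows.
\begin{enumerate}
\item[(N)] For almost every $z\in\Omega$ the maximum of $|f_r(z)|$ is attained at only one index $r=r(z)$.
\end{enumerate}
It follows from Hypothesis~2 of \cite{DI} alone. The first part of the next theorem does not need it.

\begin{theorem}\label{powers}
Let $X\subseteq\Omega$ be compact.
\begin{enumerate}
\item There is a constant $C$ such that $\|\log|F_n|-U_n\|_B\leq C\log(2/\rho)$ for all large $n$ with $F_n\not\equiv0$ and all discs $B\subseteq X$ of radius $\rho\leq1$.
\item If {\rm(N)} holds, the same is true with $nU$ in place of $U_n$. Moreover $\log|F_n|-nU$ converges in $L^1_{\rm loc}(\Omega)$ to $v(z)=\log|a_{r(z)}(z)|$.
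\item Suppose that {\rm(N)} holds and the $a_r$, $f_r$ are analytic, and put $\mu=(2\pi)^{-1}\Delta U$. For large $n$ and Lipschitz $\phi$ supported in $X$, the difference
\[
\sum_{F_n(z)=0}\phi(z)-n\int\phi\,d\mu
\]
is at most $C\Lip(\phi)$ in modulus. If $\phi$ is $C^2$, it converges to $(2\pi)^{-1}\int v\,\Delta\phi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Cover $X$ by finitely many open discs whose closed doubles lie in $\Omega$. Every small disc $B\subseteq X$ lies in one of them, and larger discs are handled by adding the estimates. After rescaling we may therefore work on $D$. Then (M) holds with $P_j=g_j^n$ and with $V$ spanned by the $a_r$ and the $f_r'/f_r$. For $j\neq k$ the function $\omega_{jk}$ is $n$ times a fixed non-zero function, so statement 2 of Theorem~\ref{general} applies for large $n$. By (\ref{factor}), $\langle\log|b|\rangle_D-\log\|b\|$ is bounded for $0\neq b\in V$. Statement 1 of that theorem now gives the first part.

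Assume (N), and call the $j$th class dominant if $\log|g_j|=U$ on a set of positive area. The other members of such a class have strictly smaller modulus, so $b_{j,n}$ has a non-zero limit. Replace $\log\|b_{j,n}\|$ by $0$ for the dominant classes, and by $\min\{0,\log\|b_{j,n}\|\}$ for the others. These changes are bounded for large $n$, and they turn $U_n$ into $nU$. Also $F_n(z)/f_{r(z)}(z)^n\to a_{r(z)}(z)\neq0$ almost everywhere. Hence $F_n\not\equiv0$ for large $n$, and $\log|F_n|-nU\to v$ almost everywhere. This sequence is locally bounded in $W^{1,1}$, so it converges in $L^1_{\rm loc}$ by Rellich's theorem. The third part follows from the second by (\ref{green}) and a partition of unity.
\end{proof}

\section{Spectrum of a Graph with Arbitrary Channels}

We return to the matrices described in the introduction. Irreducibility is not assumed, and the off-diagonal entries may vary along a channel.

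\begin{theorem}\label{main}
For every $h$ there is a constant $C(h)$ with the following property. Let $A$ be any matrix of type $(h,d)$ and let $D_R$ be any disc of radius $R$. There exist $c_s\in[-\infty,\infty)$, not all $-\infty$, such that the measure {\rm(\ref{mu})} satisfies {\rm(\ref{law})} for every disc $B\subseteq D_R$ of radius $\rho$ and every Lipschitz $\phi$ that vanishes outside $B$.
\end{theorem}

\begin{proof}
As in \cite[Section 4]{DI}, we expand $\det(zI-A)$ over permutations. Consider a permutation that contributes a non-zero term, and successive vertices $x_j,x_{j+1}$ of a channel. If either is moved then $x_j$ is sent to $x_{j+1}$, so both are moved. Hence the permutation fixes all or none of the vertices of each channel, and
\begin{equation}\label{det}
\det(zI-A)=\sum_{s\subseteq\{1,\dots,h\}}a_s(z)\prod_{i\in s}(z-\alpha_i)^{n_i},\qquad\deg a_s\leq d.
\end{equation}
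An affine map of $D_R$ onto $D$ preserves this form, which is (R) with $m=2^h$. The result follows from Theorem~\ref{general} and (\ref{green}).
\end{proof}

The $c_s$ are given by the finite procedure in the proof of Theorem~\ref{general}. If $D_R$ and distinct $\alpha_i$ are fixed and all the $n_i/d$ are large enough, then (\ref{factor}) shows that statement 2 of that theorem applies. One may then take $c_s=\langle\log|a_s|\rangle_{D_R}$.

Let $L$ consist of the $\alpha_i$ and the points at which the maximum in (\ref{mu}) is attained by two functions that are not identical. It lies in the union of $h$ points and fewer than $4^h$ real algebraic curves, and it carries $\mu$. On an arc separating the regions where $s$ and $t$ give the maximum, the jump in the normal derivative shows that $\mu$ has density
\[
\frac1{2\pi}\Big|\sum_{i\in s}\frac{n_i}{z-\alpha_i}-\sum_{i\in t}\frac{n_i}{z-\alpha_i}\Big|
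\]
with respect to arc length.

\begin{corollary}\label{count}
Suppose that $\|A\|\leq1$, take $D_R=2D$, and let $\nu$ be the eigenvalue counting measure of $A$. The following hold with $C$ depending only on $h$.
\begin{enumerate}
\item If $0<\epsilon\leq1$, at most $Cd/\epsilon$ eigenvalues are at distance $\epsilon$ or more from $L$.
\item If $X$ is any non-empty subset of $\overline D$ and $X_\epsilon$ is its $\epsilon$-neighbourhood, then
\[
\int_0^1|\nu(X_\epsilon)-\mu(X_\epsilon)|\,d\epsilon\leq Cd.
\]
\item A disc $B\subseteq2D$ of radius $\rho$ contains an eigenvalue if $\mu(\frac12B)>Cd\log(4/\rho)$.
\item For a sequence of such matrices of sizes $N$, with $h$ fixed and $d/N\to0$, every weak limit point of $\nu/N$ has the form {\rm(\ref{mu})} on $2D$, with non-negative real numbers in place of the $n_i$.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first three statements apply (\ref{law}) to the $1$-Lipschitz functions
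\[
\min\{\dist(z,L),(2-|z|)^+\},\qquad\int_0^1\sigma(\epsilon)1_{X_\epsilon}(z)\,d\epsilon,\qquad(\rho-|z-z_B|)^+,
\]
where $\sigma(\epsilon)$ is the sign of $\nu(X_\epsilon)-\mu(X_\epsilon)$. For the last, subtract a common constant so that $\max_sc_s=0$. Pass to a subsequence on which the $\alpha_i$, $n_i/N$ and $c_s/N$ converge, allowing $-\infty$ as a limit. The maxima in (\ref{mu}), divided by $N$, then converge in $L^1_{\rm loc}$, while $(\nu-\mu)/N\to0$ on $2D$ by (\ref{law}).
\end{proof}

The second statement should be compared with \cite[Theorem 9]{DI}. There $X$ is a closed arc avoiding the exceptional points, and one divides by $n$ before letting $n\to\infty$ and $\epsilon\to0$.

\section{The Model with Proportional Lengths}

Let $A^{(n)}$ be the matrices of \cite[Section 4]{DI}. The junction entries are fixed, and the $i$th channel has length $ne_i$, diagonal entries $\alpha_i$ and off-diagonal entries $\beta_i\neq0$. As shown there, (\ref{det}) can be written as
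\[
\det(zI-A^{(n)})=\sum_sa_sf_s^n,\qquad f_s(z)=\prod_{i\in s}(z-\alpha_i)^{e_i}\prod_{i\notin s}\beta_i^{e_i},
\]
with polynomials $a_s$ that do not depend on $n$. We combine terms with identical $f_s$ and omit those that vanish. Condition (N) then holds, for example, if the $\alpha_i$ are distinct or if the $\beta_i$ are all positive. Let $\bar\nu_n$ be the eigenvalue counting measure of $A^{(n)}$, normalized to have mass one. The Wasserstein distance $W_1$ between two probability measures is the supremum of the difference of their integrals over all $1$-Lipschitz functions.

\begin{theorem}\label{limit}
\begin{enumerate}
\item If {\rm(N)} holds then $W_1(\bar\nu_n,\bar\mu)=O(1/n)$, where
\[
\bar\mu=\Big(2\pi\sum_ie_i\Big)^{-1}\Delta\max_s\log|f_s|.
\]
If $\bar\mu$ has a positive continuous density on some smooth arc, then also $W_1(\bar\nu_n,\bar\mu)\geq c/n$ for some $c>0$.
\item If the entries of $A^{(1)}$ are algebraic numbers then, whether or not {\rm(N)} holds, there is an integer $q\geq1$ such that $\bar\nu_n$ converges weakly along each residue class modulo $q$.
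\end{enumerate}
\end{theorem}

\begin{proof}
The norms of the $A^{(n)}$ are bounded, so the spectra lie in a fixed closed disc. The size of $A^{(n)}$ is $n\sum_ie_i+d$. Under (N), Theorem~\ref{powers} shows that $\bar\mu$ is a probability measure on that disc. To obtain the upper bound, apply the same theorem to $\phi-\phi(0)$ multiplied by a fixed cut-off function. For the lower bound take $\phi(z)=\dist(z,\Spec(A^{(n)}))$. If $c'>0$ is small, the discs of radius $c'/n$ about the eigenvalues cover at most half of a fixed closed subarc, so $\int\phi\,d\bar\mu\geq c/n$.

For the second part we use a theorem of Evertse and of van der Poorten and Schlickewei. If $\gamma_l,\theta_l$ are finitely many non-zero algebraic numbers and no ratio $\theta_l/\theta_{l'}$ with $l\neq l'$ is a root of unity, then
\begin{equation}\label{growth}
\lim_{k\to\infty}\Big|\sum_l\gamma_l\theta_l^k\Big|^{1/k}=\max_l|\theta_l|.
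\end{equation}
A proof for algebraic integers with $\max_l|\theta_l|>1$ is in \cite[Appendix]{FH}. The general case follows on multiplying the $\theta_l$ by a suitable integer.

In the notation of Theorem~\ref{powers}, the constant ratios $f_s/f_t$ within each class are algebraic. Let $q$ be a common multiple of the orders of those that are roots of unity. If $n=qk+n_0$, each coefficient of the polynomial $b_{j,n}$ either vanishes for all $k$ or is a sum of the kind in (\ref{growth}). Hence $n^{-1}\log\|b_{j,n}\|$ has a limit in $[-\infty,0]$ along the residue class. The limit is $0$ for the class of $s=\{1,\dots,h\}$, which has no other member. It follows that $U_n/n$ converges in $L^1_{\rm loc}$. By the first part of Theorem~\ref{powers}, so does $n^{-1}\log|\det(zI-A^{(n)})|$. Taking Laplacians completes the proof.
\end{proof}

\section{Some Examples}

The first three examples show that several natural strengthenings of our results are false. In each of them all the $\alpha_i$ vanish, so every measure of the form (\ref{mu}) is rotation invariant. The last example applies Theorem~\ref{powers} to a different class of matrices.

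\begin{example}[$h=1$]
We show that the factor $d\rho\log(2R/\rho)$ in (\ref{law}) is optimal. Take a directed cycle with $n+d$ vertices and all edge weights $1$. Put $1$ on the diagonal at $d$ consecutive vertices, which form $J$, and $0$ elsewhere. The characteristic polynomial is $(z-1)^dz^n-1$. In Theorem~\ref{powers} we have $v=d\log|z-1|$ for $|z|>1$ and $v=0$ for $|z|<1$.

Let $D_R=2D$. Fix $\Phi\in C_c^\infty(D)$ with $\gamma=\int_{\Re\zeta>0}\Delta\Phi\neq0$, and for $\rho<1/2$ put $\phi(z)=\rho\,\Phi((z-1)/\rho)$. Then $\Lip(\phi)=\Lip(\Phi)$ and
\[
\lim_{n\to\infty}\sum_\lambda\big(\phi(\lambda)-\phi(-\lambda)\big)=\frac d{2\pi}\int_{|z|>1}\log\Big|\frac{z-1}{z+1}\Big|\,\Delta\phi=\frac{d\rho}{2\pi}\big(\gamma\log\rho+O(1)\big),
\]
where the $O(1)$ term is bounded in terms of $\Phi$ alone. The functions $\phi(z)$ and $\phi(-z)$ have the same integral against any rotation invariant measure. Hence there is a $\rho_0>0$ such that, for all $d$, all $\rho\leq\rho_0$ and all sufficiently large $n$, one of them makes the left side of (\ref{law}) at least $cd\rho\log(1/\rho)$, however the $c_s$ are chosen. For $\rho_0<\rho\leq2$ one uses the test functions belonging to $\rho_0$.
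\end{example}

\begin{example}[$h=2$, $d=1$]
Attach two channels of length $n$, with weights $1$ and $\beta$, to a single vertex whose diagonal entry is zero. The characteristic polynomial is
\[
z^n\big(z^{n+1}-1-\beta^{n+1}\big).
\]
For $\beta=-1$ the limits of $\bar\nu_n$ along even and odd $n$ differ, so residue classes are needed in Theorem~\ref{limit}.

Now fix an infinite arithmetic progression and an integer $k\geq2$. The set of $\beta$ on the unit circle such that $|1+\beta^{n+1}|<k^{-n-1}$ for some $n>k$ in the progression is open and dense. The same holds for the condition $|1+\beta^{n+1}|>1$. By Baire's theorem there is a $\beta$ for which $|1+\beta^{n+1}|^{1/(n+1)}$ has both $0$ and $1$ as limit points along every progression. For this $\beta$ the measures $\bar\nu_n$ converge along no progression, so the assumption of algebraic entries cannot be dropped.
\end{example}

\begin{example}[large $h$]
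We show that $C(h)\geq h^{c\log h}$ for arbitrarily large $h$, where $c>0$ is absolute. We use a theorem of Carstensen \cite{Car}; see also \cite[Theorem 1]{GR}. For arbitrarily large $k$ there is an acyclic directed graph on $k$ vertices, with marked vertices $x,y$ and real edge weights $p_i+e_it$, such that the largest weight $W(t)$ of a path from $x$ to $y$ has $q\geq k^{c\log k}$ corners as a function of $t\in\R$.

Small perturbations do not reduce the number of corners, so after rescaling $t$ we may take the $e_i$ to be integers. Number the vertices so that every edge increases the number, and add a large multiple of this increase to $e_i$. This adds the same linear function to every path from $x$ to $y$, so we may assume that $e_i\geq1$. After multiplying the $p_i$ by a small positive constant we have $|p_i|\leq1$, and $|t|,|W(t)|<1/4$ at every corner.

Replace the $i$th edge by a channel of length $ne_i$ with $\beta_i=\exp(p_i/e_i-1)$. Add a channel of length $n$ and weight $1$ from $y$ to $x$, and let all diagonal entries vanish. Then $d=k$ and $h\leq k^2$. Every cycle uses the last channel, so
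\[
\det(zI-A^{(n)})=z^N\Big(1-z^{-n-1}\sum_\pi\prod_{i\in\pi}(\beta_i/z)^{ne_i+1}\Big),
\]
where $N$ is the size of the matrix and $\pi$ runs over the paths from $x$ to $y$. The path terms have coefficients of one sign, so none is lost when identical $f_s$ are combined. Writing $|z|=\exp(-1-t)$, we see that $\max_s\log|f_s|$ is a multiple of $\log|z|$ plus $\max\{0,1+t+W(t)\}$. By Theorem~\ref{limit} there are $q$ circles, with radii between $1/4$ and $1/2$, such that every sufficiently thin fixed annulus about the $j$th circle contains $(m_j+o(1))n$ eigenvalues, where $m_j>0$.

Let $\mu_n$ be given by Theorem~\ref{main} with $D_R=D$. By (\ref{law}) it also gives mass $(m_j+o(1))n$ to these annuli, which we take to be disjoint. Put
\[
\phi(z)=\min\{\dist(z,\Spec(A^{(n)})),(1-|z|)^+\}.
\]
For a small absolute constant $c'$ and large $n$, the discs of radius $c'/(m_jn)$ about the eigenvalues cover at most half of any circle $|z|=r$ in the $j$th annulus. Since $\mu_n$ is rotation invariant, $\int\phi\,d\mu_n\geq c'q/4$ for large $n$. But $\phi$ vanishes on the spectrum, so (\ref{law}) gives $C(h)\geq c'q/4k$. As $h\leq k^2$ and $q\leq2^h$, this proves the assertion.
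\end{example}

\begin{example}[banded Toeplitz matrices]
Let $T_n$ be the $n\times n$ Toeplitz matrix with symbol $b(t)=\sum_{j=-r}^sb_jt^j$, where $r,s\geq1$ and $b_{-r}b_s\neq0$. Its normalized eigenvalue distribution converges to a measure found by Hirschman \cite{Hir}, carried by the curves of Schmidt and Spitzer \cite{SS}. We show that the $W_1$ distance to the limit is $O(1/n)$ for every such symbol.

The roots $t_j(z)$ of $t^r(b(t)-z)$ are distinct for all but finitely many $z$. Widom's formula \cite[Chapter 2]{BG} then states that $\det(T_n-zI)=\sum_Ma_Mf_M^n$, where $M$ runs over the $s$-element subsets of $\{1,\dots,r+s\}$ and
\[
f_M=(-1)^sb_s\prod_{j\in M}t_j,\qquad a_M=\prod_{j\in M}t_j^r\prod_{j\in M,\ k\notin M}(t_j-t_k)^{-1}.
\]
The largest $|f_M|$ is unique off the Schmidt--Spitzer set, which has area zero \cite[Chapter 11]{BG}. The function $U=\max_M\log|f_M|$ is continuous and is subharmonic off a finite set, hence everywhere.

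Near any point $z_1$ the roots become analytic after a substitution $z=z_1+\zeta^p$. The $a_M$ are then meromorphic in $\zeta$, and (N) holds. Put $v_n=\log|\det(T_n-zI)|-nU$. Over corresponding small discs we have
\[
\int|\nabla_zv_n|=\frac1p\int|\nabla_\zeta v_n|\,\Big|\frac{dz}{d\zeta}\Big|,
\]
and the right side is bounded by Theorem~\ref{powers}. The rate $O(1/n)$ now follows from (\ref{green}), as in the proof of Theorem~\ref{limit}.
\end{example}

\begin{thebibliography}{99}

\bibitem{BKW} S. Beraha, J. Kahane and N. J. Weiss, Limits of zeroes of recursively defined polynomials, Proc. Nat. Acad. Sci. USA 72 (1975) 4209.

\bibitem{BBCKK} M. Biskup, C. Borgs, J. T. Chayes, L. J. Kleinwaks and R. Koteck\'y, Partition function zeros at first-order phase transitions: a general analysis, Comm. Math. Phys. 251 (2004) 79--131.

\bibitem{BG} A. B\"ottcher and S. M. Grudsky, \emph{Spectral Properties of Banded Toeplitz Matrices}, SIAM, Philadelphia, 2005.

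\bibitem{BO} J. Brown and P. T. Otto, Extension to the Beraha--Kahane--Weiss theorem with applications, arXiv:2008.01784.

\bibitem{Car} P. J. Carstensen, \emph{The Complexity of Some Problems in Parametric Linear and Combinatorial Programming}, PhD thesis, University of Michigan, 1983.

\bibitem{DI} E. B. Davies and P. A. Incani, Spectral properties of matrices associated with some directed graphs, Proc. London Math. Soc. (3) 100 (2010) 55--90. We use the numbering of arXiv:0802.1477.

\bibitem{EPR} A. Erg\"ur, G. Paouris and J. M. Rojas, Tropical varieties for exponential sums, arXiv:1412.4423.

\bibitem{FN} A. Fryntov and F. Nazarov, New estimates for the length of the Erd\H{o}s--Herzog--Piranian lemniscate, arXiv:0808.0717.

\bibitem{FH} C. Fuchs and S. Heintze, On the growth of linear recurrences in function fields, arXiv:2006.11074.

\bibitem{GR} K. Gajjar and J. Radhakrishnan, Parametric shortest paths in planar graphs, arXiv:1811.05115.

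\bibitem{Hir} I. I. Hirschman, Jr., The spectra of certain Toeplitz matrices, Illinois J. Math. 11 (1967) 145--159.

\bibitem{SS} P. Schmidt and F. Spitzer, The Toeplitz matrices of an arbitrary Laurent polynomial, Math. Scand. 8 (1960) 15--38.

\bibitem{Sokal} A. D. Sokal, Chromatic roots are dense in the whole complex plane, Combin. Probab. Comput. 13 (2004) 221--261.

\bibitem{Voor} M. Voorhoeve, On the oscillation of exponential polynomials, Math. Z. 151 (1976) 277--294.

\end{thebibliography}

\end{document}
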